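# The Betti tables of generalized Andrásfai graphs, complements of cycle powers, and their bipartite analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asensio, García-Marco and Gimenez computed the regularity and projective dimension of the edge ideal of $\mathrm{GA}(t,k)'$, the generalized Andrásfai graph with its exterior cycle removed. They also conjectured the shape of its Betti table. We prove their conjecture and determine every graded Betti number in terms of the coefficients of one explicit polynomial. The results hold for a three-parameter family that contains the complement of every power of a cycle. We also prove a Fröberg-type theorem for each value of the regularity: a complement of a circular-arc graph, or a circular-convex bipartite graph, has regularity at least $t+2$ exactly when it contains an induced $\mathrm{GA}(t,k)'$ for some $k\ge3$.

## 1. Introduction

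Let $I(G)$ be the edge ideal of a finite simple graph $G$ over an arbitrary field. The numbers $\beta_{i,i+j}=\beta_{i,i+j}(I(G))$ form row $j$ of its Betti table. We record row $s+1$ in the polynomial
$$B_s(z)=\sum_i\beta_{i,i+s+1}\,z^{i+s+1}\qquad(s\ge1).$$

For $n=t(k-1)+2$, the graph $\mathrm{GA}(t,k)$ is the Cayley graph of $\mathbb Z_n$ with connection set $\{1+jt:0\le j\le k-1\}$. Removing $\pm1$ from this set gives $\mathrm{GA}(t,k)'$.

### 1.1. Previous results

For $t\ge1$ and $k\ge3$, Asensio, García-Marco and Gimenez [AGG] proved that $I(\mathrm{GA}(t,k)')$ has regularity $t+2$ and projective dimension $t(k-2)$. They showed that the last row has a single nonzero entry, equal to $1$. They also computed the linear strand and the two ends of row $t+1$. They located all nonzero entries for $t=3$ and conjectured their location in general [AGG, Conjecture 8.2]. The full tables for $t=1,2$ are due to Fernández-Ramos and Gimenez [FG1, FG2].

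Let $C_n^r$ be the graph on $\mathbb Z_n$ joining distinct vertices at cyclic distance at most $r$. Rather, Pirzada and Aijaz [RPA] determined the Betti table of its complement for $n\ge3r+1$, and Wani [Wa] gave a closed formula for the linear strand in the same range. In that range the ideal has regularity at most $3$.

### 1.2. The graphs

For integers $q\ge1$, $d\ge1$ and $0\le e\le d$, put
$$n=q(d+1)+2e.$$
Let $A$ be the abelian group with generators $\gamma,\sigma$ and relations
$$2\gamma=(d+1)\sigma,\qquad q\gamma+e\sigma=0.$$
It has order $n$. Define
$$\Gamma(q,d,e)=\mathrm{Cay}\bigl(A,\{\gamma-\sigma,\gamma-2\sigma,\dots,\gamma-d\sigma\}\bigr).$$
Also let $H(N,d)$ be the bipartite graph on two copies of $\mathbb Z_N$ in which $i$ in the first copy is joined to $i-1,\dots,i-d$ in the second.

**Lemma 1.1.**

1. The graphs $\Gamma(q,d,e)$ with $q$ odd are exactly the complements of the graphs $C_n^r$ with $r\ge0$ and $n\ge2r+2$. Here $d=n-2r-1$.
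2. Those with $q$ even are exactly the graphs $H(N,d)$ with $1\le d<N$.
3. For $t\ge1$ and $k\ge3$, we have $\mathrm{GA}(t,k)'\cong\Gamma(t,k-2,1)$.
4. For $t\ge3$, $k\ge2$ and $c=\lceil (t-1)/(k+1)\rceil$, we have $\mathrm{GA}(t,k)\cong\Gamma(t-2c,\;k,\;c(k+1)-t+1)$.

*Proof.* (1) Write $q=2l+1$ and $r=l(d+1)+e$. Then $\gamma=-r\sigma$, so $\sigma$ generates $A$. The connection set is $-\{r+1,\dots,r+d\}\sigma$, and $n=2r+d+1$. Conversely, dividing $r$ by $d+1$ recovers $l$ and $e$.

(2) Write $q=2l$ and $N=l(d+1)+e$. Then $\sigma$ has order $N$, and the two cosets of $\langle\sigma\rangle$ are the sides of $H(N,d)$. Every $N>d$ arises.

(3) Send $\gamma\mapsto1$ and $\sigma\mapsto-t$. This respects the relations and maps $A$ onto $\mathbb Z_n$, so it is an isomorphism. It matches the connection sets.

(4) Argue in the same way with $\gamma\mapsto1-t$ and $\sigma\mapsto-t$. Since $c\le(t+1)/3$, we have $t-2c\ge1$. ∎

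Thus [AGG] concerns the case $e=1$, and [RPA, Wa] concern the case $q=1$.

### 1.3. New results

Define integers $c(M,U)$ by
$$\Phi(a,b)=\prod_{\chi\in\mathrm{Hom}(A,\mathbb C^*)}\bigl(1-a\chi(\gamma)-b\chi(\sigma)\bigr)=\sum_{M,U}c(M,U)\,a^Mb^U.$$
For $\mathrm{GA}(t,k)'$ this is $\prod_{\omega^n=1}(1-a\omega-b\omega^{-t})$.

Call a pair $(M,h)$ of positive integers *admissible* if $M\equiv qh\pmod2$ and both
$$U=\frac{hn-M(d+1)}2,\qquad F=n-M-U=\frac{M(d-1)-(h-2)n}{2}\tag{1}$$
are nonnegative.

**Theorem A (all Betti numbers).** For $\Gamma(q,d,e)$, over every field and for every $s\ge1$,
$$B_s(z)=\begin{cases}\displaystyle\sum_{M=sh,\ h\ge2}c(M,U)\,z^M(1+z)^F&\text{if }s\equiv q\pmod 2,\\[3ex]\displaystyle-\sum_{|M/h-s|<1}c(M,U)\,z^M(1+z)^F&\text{if }s\not\equiv q\pmod 2.\end{cases}$$
The sums run over admissible pairs $(M,h)$, with $U$ and $F$ given by (1).

**Theorem B (the exact shape).** For $\Gamma(q,d,e)$, we have $\beta_{i,i+j}\ne0$ if and only if one of the following holds:

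- $2\le j\le q+1$ and $j-2\le i\le(j-1)d-1$;
- $e\ge1$, $j=q+2$ and $q\lfloor d/e\rfloor\le i\le qd+2e-2$.

In particular, the regularity is $q+1$ if $e=0$ and $q+2$ otherwise. In all cases $\operatorname{reg}+\operatorname{pd}=n$.

Taking $(q,d,e)=(t,k-2,1)$ **proves Conjecture 8.2 of [AGG]**. Theorems A and B contain the main theorem of [AGG], and they remove the restriction $n\ge3r+1$ from the Betti number results of [RPA, Wa].

In [AGG, §8] the authors ask for a natural class of graphs in which induced copies of $\mathrm{GA}(t,k)'$ characterize regularity greater than $t+1$. For $t=1$ the class of all graphs works [Fr], and for $t=2$ the class of bipartite graphs works [FG2]. We give two classes that work for every $t$. A bipartite graph is *circular-convex* if one side can be cyclically ordered so that the neighbourhood of each vertex on the other side is an arc.

**Theorem C.** Let $G$ be a graph with at least one edge that is either the complement of a circular-arc graph or a circular-convex bipartite graph. For every $t\ge1$, we have $\operatorname{reg}I(G)\ge t+2$ if and only if $G$ has an induced subgraph $\mathrm{GA}(t,k)'$ for some $k\ge3$.

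Section 7 gives binomial formulas for several rows. It also corrects a statement about $\mathrm{GA}(t,k)$ made without proof in [AGG].

### 1.4. Sources of the method

We attach a self-map of the vertex set to each vertex subset $W$. Its cycles determine the homotopy type of the independence complex on $W$. For clique complexes of cyclic graphs this principle comes from work of Adamaszek, Adams, Frick, Motta, Peterson and Previte-Johnson [Ad2, AA, AAFPP, AAM]. Proposition 3.1 is a version that treats both parities of $q$ together, and we prove it directly.

We then evaluate the sum over all $W$ by a single determinant. The expansion is of the kind used by Forman [Fo] and Kenyon [Ke] for cycle-rooted spanning forests. Three-term circulant determinants such as $\Phi$ were studied by Loehr, Warrington and Wilf [LWW]. In a related continuous problem, Park [Pa] uses binomial moments of the number of periodic orbits to find the homotopy distribution of random Vietoris–Rips complexes on a circle.

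## 2. Standard tools

Write $\mathrm{Ind}(G)$ for the independence complex of $G$ and $\Sigma$ for suspension. The complex $\{\emptyset\}$ is regarded as $S^{-1}$, and a wedge of no spheres is a point. Hochster's formula [Ho] says that
$$B_s(z)=\sum_{W\subseteq V(G)}\dim\widetilde H_{s-1}\bigl(\mathrm{Ind}(G[W])\bigr)\,z^{|W|}.\tag{2}$$

We use three standard facts [En, Ad1].

- **(T1)** If $u\ne v$ and $N(u)\subseteq N(v)$, then $\mathrm{Ind}(G)\simeq\mathrm{Ind}(G-v)$.
- **(T2)** If $N(u)=\{v\}$, then $\mathrm{Ind}(G)\simeq\Sigma\,\mathrm{Ind}(G-N[v])$.
- **(T3)** If $G-v$ has a vertex and the inclusion $\mathrm{Ind}(G-N[v])\hookrightarrow\mathrm{Ind}(G-v)$ is null-homotopic, then
$$\mathrm{Ind}(G)\simeq\mathrm{Ind}(G-v)\vee\Sigma\,\mathrm{Ind}(G-N[v]).$$

## 3. Bands

### 3.1. Definitions

A *band* consists of a set $X=X_0\sqcup X_1$ and two maps $g,T\colon X\to X$. Each *side* $X_i$ is an ordered set isomorphic to $\mathbb Z$, and only elements of the same side are compared. We require:

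- **(B1)** $g$ exchanges the sides, is weakly increasing, and satisfies $g^2x>x$ for all $x$.
- **(B2)** $T$ is an order automorphism of $X$, commutes with $g$, and satisfies $T^2x>x$ for all $x$.
- **(B3)** If $T$ exchanges the sides, then $gx\le Tx$ for all $x$.

The *parity* $\varepsilon$ is $1$ if $T$ exchanges the sides and $0$ otherwise. Write $x^+$ and $x^-$ for the successor and predecessor of $x$. These operations commute with $T$. The group $\langle T\rangle$ acts freely, and $V=X/\langle T\rangle$ is finite.

Elements $x,y$ on opposite sides are *linked* if $x<gy$ and $y<gx$. The *graph $G$ of the band* has vertex set $V$, and two classes are adjacent if they have linked representatives. By (B3) there are no loops.

**Standard bands.** For $d\ge0$, consider the abelian group
$$L_d=\langle\gamma,\sigma\mid2\gamma=(d+1)\sigma\rangle=\mathbb Z\sigma\sqcup(\gamma+\mathbb Z\sigma).$$
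Take these two cosets as $X_0$ and $X_1$, ordered so that $x^+=x+\sigma$. Let $q\ge0$ and $0\le e\le d$, with $n=q(d+1)+2e>0$. Put
$$\theta=q\gamma+e\sigma,\qquad gx=x+\gamma,\qquad Tx=x+\theta.$$
This is a band $X(q,d,e)$ of parity $q\bmod2$, and $|V|=n$. The elements linked to $x$ are $x+\gamma-j\sigma$ for $1\le j\le d$. So for $q,d\ge1$ its graph is $\Gamma(q,d,e)$.

**Induced subgraphs.** Let $W\subseteq V$ have preimage $Y\subseteq X$. Call $W$ *two-sided* if $Y$ meets both sides. A set that is not two-sided is independent, so it contributes nothing to (2).

If $W$ is two-sided, let $g_Wx$ be the least element of $Y$ that is $\ge gx$. For $y\in Y$ we have $g_Wx\le y$ if and only if $gx\le y$. It follows that $(Y,g_W,T)$ is a band of the same parity, with graph $G[W]$.

For every $W\subseteq V$ define $f_W\colon X\to X$ by
$$f_W(x)=\begin{cases}gx&\text{if }x\in Y,\\ x^+&\text{if }x\notin Y.\end{cases}$$
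This map commutes with $T$, so it induces a self-map of $V$. To a cycle of the induced map we attach three integers:

- the number $p$ of its vertices in $W$;
- the number $u$ of its vertices outside $W$;
- its *winding number* $w$, defined by $f_W^{p+u}(x)=T^wx$ for any lift $x$ of a vertex of the cycle.

If $W$ is not two-sided, every cycle has $p=0$, because an orbit never leaves a side that misses $Y$.

If $W$ is two-sided, every orbit meets $Y$, and $g_W$ is the first-return map of $f_W$ to $Y$. The cycles of $f_W$ on $V$ then correspond bijectively to those of $g_W$ on $W$, with the same $p$ and $w$.

In a standard band, a cycle satisfies $p\gamma+u\sigma=w\theta$. Comparing cosets of $\mathbb Z\sigma$, and then doubling, gives
$$p\equiv qw\pmod2,\qquad p(d+1)+2u=wn.\tag{3}$$

### 3.2. Homotopy types

**Proposition 3.1.** Let $W$ be a two-sided vertex set in a band of parity $\varepsilon$. All cycles of $f_W$ have the same $p\ge1$ and the same $w\ge1$. Let $m=m(W)$ be the number of cycles, and put $\tau=\tau(W)=p/w$.

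1. If $\tau$ is an integer congruent to $\varepsilon$ modulo $2$, then $w=1$, and $\mathrm{Ind}(G[W])$ is homotopy equivalent to a wedge of $m-1$ spheres $S^{\tau-1}$.
2. Otherwise $\mathrm{Ind}(G[W])\simeq S^{s-1}$, where $s$ is the unique integer with $s\not\equiv\varepsilon\pmod2$ and $|\tau-s|<1$.

*Proof.* We use induction on $|W|$, for all bands at once. Replacing the band by $(Y,g_W,T)$, we may assume that $W=V$ and $f_W=g$.

**Step 1: $g$ is not surjective.** Choose $x\notin g(X)$. The classes $[x]$ and $[x^-]$ differ. Otherwise the whole side of $x$ would consist of $T$-translates of $x$, and so would miss $g(X)$.

Let $y$ be linked to $x^-$. Then $y<g(x^-)\le gx$. Also $x\le gy$, and this inequality is strict because $x\notin g(X)$. So $y$ is linked to $x$. Hence $N([x^-])\subseteq N([x])$, and by (T1) deleting $[x]$ preserves the homotopy type.

The preimage of $W'=V\setminus\{[x]\}$ contains $g(X)$. Therefore $W'$ is two-sided, and $g_{W'}$ is a restriction of $g$ with the same cycles. The induction hypothesis finishes this case.

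**Step 2: if $g$ is surjective, the band is standard.** Now $g$ is bijective on the finite set $V$. Since $T$ acts freely, $g$ is bijective on $X$. So it is an order automorphism and commutes with the successor map.

Fix $x_0\in X$. By (B1), $g^2x_0$ is the $(d+1)$-st successor of $x_0$ for some $d\ge0$. This identifies $X$ with $L_d$ so that $x_0=0$, $gx=x+\gamma$ and $x^+=x+\sigma$. Since $T$ commutes with these two translations, it is itself translation by an element $\theta=q\gamma+e\sigma$, with $q\in\mathbb Z$ and $0\le e\le d$. Here $q\equiv\varepsilon\pmod 2$.

By (B2), $q(d+1)+2e>0$, which gives $q\ge0$ if $q$ is even. If $q$ is odd, (B3) gives $q\ge1$. So the band is $X(q,d,e)$.

Since $g$ is a translation, all cycles have the same $p$ and $w$. By (3), $w\ge1$ and
$$\tau=q+\frac{2e}{d+1}.$$
If $e=0$, then $p=q$, $w=1$ and $m=d+1$. It remains to prove that
$$\mathrm{Ind}(G)\simeq\bigvee\nolimits^{d}S^{q-1}\quad\text{if }e=0,\qquad \mathrm{Ind}(G)\simeq S^q\quad\text{if }e\ge1.\tag{4}$$
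If $d=0$, then $G$ has no edges. If $q=0$, then $G=K_{e,e}$. In both cases (4) holds, so assume $d,q\ge1$.

**Step 3: the link of the vertex $0$.** Let $\Lambda=\mathbb N\sigma\cup(\gamma+\mathbb N\sigma)$ be the submonoid of $L_d$ generated by $\gamma$ and $\sigma$. Write $x\preceq y$ if $y-x\in\Lambda$. This is a partial order, and two elements are linked exactly when they are incomparable in it. For $\lambda\succ0$, let $P(\lambda)$ be the graph of linked pairs on $\{x:0\prec x\prec\lambda\}$.

A nonzero class is nonadjacent to $0$ exactly when its representatives are comparable with every multiple of $\theta$. Equivalently, it has a representative strictly between $0$ and $\theta$, which is then unique. For two such representatives $x,y$, we have $x\prec y+j\theta$ for all $j\ge1$. Hence
$$G-N[0]\cong P(\theta).$$

Suppose that $\gamma\prec\lambda$. The elements $\gamma$ and $\sigma$ are incomparable, and $\Lambda\setminus\{0,\gamma\}=\sigma+\Lambda$. So $\sigma$ is a vertex of $P(\lambda)$ whose only neighbour is $\gamma$. The vertices outside $N[\gamma]$ are those with $\gamma\prec x\prec\lambda$. By (T2),
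$$\mathrm{Ind}\,P(\lambda)\simeq\Sigma\,\mathrm{Ind}\,P(\lambda-\gamma).$$
The graphs $P(\gamma)$ and $P(\sigma)$ have no vertices. For $2\le e\le d$, the graph $P(e\sigma)$ has vertices $\sigma,\dots,(e-1)\sigma$ and no edges. Therefore
$$\mathrm{Ind}(G-N[0])\simeq\begin{cases}S^{q-2}&\text{if }e=0,\\ S^{q-1}&\text{if }e=1,\\ \text{a point}&\text{if }e\ge2.\end{cases}$$

**Step 4: the deletion of the vertex $0$.** The element $\sigma$ has order at least $d+1\ge2$ in $V$, so $W'=V\setminus\{0\}$ is two-sided. We apply the induction hypothesis to $W'$.

If $e=0$, the $d$ cycles of $g$ that avoid $0$ remain cycles of $f_{W'}$. The vertex $0$ is sent to $\sigma$, which lies on one of them, so there are no other cycles. Hence $\mathrm{Ind}(G-0)\simeq\bigvee^{d-1}S^{q-1}$.

If $e=1$, consider the sequence
$$0,\ \sigma,\ \sigma+\gamma,\ \dots,\ \sigma+q\gamma=\theta.$$
Its intermediate terms lie strictly between $0$ and $\theta$, so it gives a cycle of $f_{W'}$ with $(p,w)=(q,1)$. No cycle avoids $0$, because $\gamma$ generates $V$. So this is the only cycle, and $\mathrm{Ind}(G-0)$ is contractible.

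If $e\ge2$, every cycle has $u\le1$. By (3),
$$\frac pw=q+\frac{2(e-u/w)}{d+1}\in(q,q+2).$$
Hence $\mathrm{Ind}(G-0)\simeq S^q$.

In each case the inclusion of the link in the deletion is null-homotopic. For $e=0$ this holds for dimension reasons, and for $e\ge1$ one of the two spaces is contractible. Now (T3) gives (4). ∎

## 4. Proof of Theorem A

We first prove a formula for an arbitrary band with $n$ vertices. Choose a lift $x_v\in X$ of each $v\in V$. Define $V\times V$ matrices $P$ and $Q$, each with exactly one nonzero entry in every row, by
$$P_{vv'}=\zeta^j\ \text{ if }gx_v=T^jx_{v'},\qquad Q_{vv'}=\zeta^j\ \text{ if }x_v^+=T^jx_{v'}.$$
Write
$$\det(I-aP-bQ)=\sum_{M,U,h}c(M,U,h)\,a^Mb^U\zeta^h,$$
and put
$$C_{M,h}(z)=\sum_Uc(M,U,h)\,z^M(1+z)^{n-M-U}.$$

**Theorem 4.1.** For the graph of a band of parity $\varepsilon$ and every $s\ge1$,
$$B_s=\begin{cases}\displaystyle\sum_{h\ge2}C_{sh,h}&\text{if }s\equiv\varepsilon\pmod2,\\[3ex]\displaystyle-\sum_{\substack{M,h\ge1\\|M/h-s|<1}}C_{M,h}&\text{otherwise.}\end{cases}$$

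*Proof.* Consider the identity
$$(1+z)I-zaP-Q=z(I-aP)+(I-Q).$$
The determinant of the left side is $\sum_{M,h}C_{M,h}(z)a^M\zeta^h$.

Expand the determinant of the right side by multilinearity in the rows, and let $W$ be the set of rows taken from the first summand. The result is
$$\sum_{W\subseteq V}z^{|W|}\det(I-R_W),$$
where $R_W$ agrees with $aP$ in the rows of $W$ and with $Q$ in the other rows.

The matrix $R_W$ is a weighted adjacency matrix of the map $f_W$. The cycles of a map are disjoint, so $\det(I-R_W)$ is the product of $1-a^p\zeta^w$ over the cycles of $f_W$.

If $W$ is not two-sided, this product does not involve $a$. If $W$ is two-sided, it equals $(1-a^p\zeta^w)^{m(W)}$ by Proposition 3.1. Hence, for $M\ge1$,
$$C_{M,h}(z)=\sum_{W\text{ two-sided}}z^{|W|}\,[a^M\zeta^h]\,(1-a^p\zeta^w)^{m(W)},\tag{5}$$
where $p$ and $w$ depend on $W$, and the brackets denote coefficient extraction.

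For $m\ge1$ we have
$$\sum_{j\ge1}(-1)^j\binom mj=-1,\qquad\sum_{j\ge2}(-1)^j\binom mj=m-1.$$
The first identity and (5) give, for each rational $\rho>0$,
$$-\sum_{M/h=\rho}C_{M,h}(z)=\sum_{\tau(W)=\rho}z^{|W|}.$$
If $s\equiv\varepsilon\pmod2$, then $\tau(W)=s$ forces $(p,w)=(s,1)$. So the second identity gives
$$\sum_{h\ge2}C_{sh,h}(z)=\sum_{\tau(W)=s}\bigl(m(W)-1\bigr)z^{|W|}.$$
The theorem now follows from (2) and Proposition 3.1. ∎

*Proof of Theorem A.* Apply Theorem 4.1 to $X(q,d,e)$. A monomial $a^Mb^U\zeta^h$ of $\det(I-aP-bQ)$ comes from a family of vertex-disjoint directed cycles with $M$ steps $\gamma$, $U$ steps $\sigma$ and total winding number $h$. Therefore $M+U\le n$ and $M\gamma+U\sigma=h\theta$.

As in (3), it follows that $M\equiv qh\pmod2$ and $M(d+1)+2U=hn$. In particular $(M,U)$ determines $h$. If $M\ge1$, the pair $(M,h)$ is admissible and $U$ is given by (1).

At $\zeta=1$, the matrices $P$ and $Q$ represent translation by $\gamma$ and $\sigma$ on $A$. The characters of $A$ diagonalize both, so the determinant becomes $\Phi(a,b)$. Thus, for $M\ge1$, the polynomial $C_{M,h}$ equals $c(M,U)z^M(1+z)^F$ if $(M,h)$ is admissible, and is zero otherwise. ∎

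## 5. Proof of Theorem B

Fix $X=X(q,d,e)$ with $q,d\ge1$. Let $\varphi\colon L_d\to\mathbb R$ be the homomorphism with
$$\varphi(\sigma)=\frac2n,\qquad\varphi(\gamma)=\frac{d+1}n.$$
Then $\varphi(\theta)=1$.

**Lemma 5.1.** If $W_0\subseteq W$ are two-sided, then $\tau(W_0)\le\tau(W)\le n/(d+1)<q+2$.

*Proof.* Let $x$ lie over $W_0$. By induction on $j$, we have $g_W^jx\le g_{W_0}^jx$. Every orbit eventually enters a cycle modulo $T$, so $\varphi(g_W^jx)/j\to1/\tau(W)$, and likewise for $W_0$. This proves the first inequality. The second follows from (3), and the third from $e\le d$. ∎

**Lemma 5.2.** Let $X'=X(q',h-1,e')$ be a standard band with $q'\equiv q\pmod2$ and with $M=q'h+2e'$ vertices. Suppose that $(M,h)$ is admissible for $\Gamma(q,d,e)$. Then some $W_0\subseteq V$ induces a band isomorphic to $X'$.

Moreover, for every integer $\ell$ with $M\le\ell\le M+F$, there is a set $W\supseteq W_0$ of size $\ell$ such that every cycle of $f_{W_0}$ is a cycle of $f_W$, with the same $p$ and $w$.

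*Proof.* Use primes for the data of $X'$, so that $\varphi'(\sigma')=2/M$ and $\varphi'(\gamma')=h/M$. The inequalities $M\le n$, $U\ge0$ and $F\ge0$ say, respectively, that
$$\varphi'(\sigma')\ge\varphi(\sigma),\qquad\varphi'(\gamma')\ge\varphi(\gamma),\qquad\varphi'(\gamma'-\sigma')\le\varphi(\gamma-\sigma).\tag{6}$$

For $y\in X'_i$, let $\iota(y)$ be the element of $X_i$ with
$$\varphi(\iota(y))\le\varphi'(y)<\varphi(\iota(y)+\sigma).$$
Since the parities agree and $\varphi(\theta)=\varphi'(\theta')=1$, we have $\iota(y+\theta')=\iota(y)+\theta$. The first inequality in (6) makes $\iota$ strictly increasing. The other two give
$$\iota(y+\gamma'-\sigma')<\iota(y)+\gamma\le\iota(y+\gamma').$$
So $\iota(y+\gamma')$ is the least element of $\iota(X')$ that is $\ge g\,\iota(y)$. Therefore $\iota$ is an isomorphism from $X'$ to the band induced on $W_0=\iota(X')/\langle T\rangle$.

The cycles of $f_{W_0}$ contain all $M$ vertices of $W_0$. Each has $p/w=M/h$, so their winding numbers add up to $h$. By (3), they contain exactly $U$ vertices outside $W_0$. This leaves $F$ vertices on no cycle. Adding any subset of these to $W_0$ leaves all existing cycles unchanged. ∎

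We use Lemma 5.2 in two cases.

**Case (a).** Let $1\le s\le q$. Take $X'=X(s,1,0)$ if $s\equiv q\pmod2$, and $X'=X(s-1,1,1)$ otherwise. Then
$$(M,h)=(2s,2),\qquad U=n-s(d+1)\ge0,\qquad F=s(d-1)\ge0.$$
The induced graph on $W_0$ is the matching $sK_2$, and $\tau(W_0)=s$. If $s\equiv q\pmod 2$, then $m(W_0)=2$.

**Case (b).** Let $e\ge1$ and $h=\lceil(d+1)/e\rceil=\lfloor d/e\rfloor+1$. Then $2\le h\le d+1$ and $(h-1)e\le d$. Take $X'=X(q,h-1,1)$, so that $M=qh+2$. We have
$$U=he-(d+1)\ge0,\qquad F=q(d+1-h)+d-1-(h-2)e\ge0.$$
The induced graph on $W_0$ is $\Gamma(q,h-1,1)\cong\mathrm{GA}(q,h+1)'$, and $\tau(W_0)>q$.

*Proof of Theorem B.* Call $W$ *$s$-active* if $\widetilde H_{s-1}(\mathrm{Ind}(G[W]))\ne0$. By (2), we must find the possible sizes of $s$-active sets.

**Rows with $s\le q$.** We claim that the sizes are exactly the integers from $2s$ to $s(d+1)$. All these sizes occur, by Case (a), Lemma 5.2 and Proposition 3.1. Conversely, let $W$ be $s$-active.

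Suppose that $s\equiv q\pmod2$. Then $f_W$ has at least two cycles, each with $(p,w)=(s,1)$. By (3), each has $u=(n-s(d+1))/2$. The cycles are disjoint, so $|W|\ge2s$ and $n-|W|\ge n-s(d+1)$.

Suppose that $s\not\equiv q\pmod2$. Then $s+1\le q$, so $n\ge(s+1)(d+1)$. A cycle of $f_W$ satisfies $(s-1)w<p<(s+1)w$. By (3), these three integers have the same parity. Hence
$$(s-1)w+2\le p\le(s+1)w-2.$$
This forces $w\ge2$, and so $|W|\ge p\ge2s$. Using (3) again,
$$2u=wn-p(d+1)\ge w\bigl(n-(s+1)(d+1)\bigr)+2(d+1)\ge2\bigl(n-s(d+1)\bigr).$$
Therefore $|W|\le n-u\le s(d+1)$. This proves the claim.

**The row with $s=q+1$.** By Lemma 5.1, a two-sided set $W$ is $(q+1)$-active exactly when $\tau(W)>q$. In that case $p\ge qw+2$ by parity, so
$$0\le2u=wn-p(d+1)\le2we-2(d+1).$$
Thus $e\ge1$ and $w\ge h:=\lceil(d+1)/e\rceil$. It follows that $|W|\ge qh+2$.

Conversely, let $e\ge1$. Case (b) gives a $(q+1)$-active set of size $qh+2$, and all its supersets are $(q+1)$-active by Lemma 5.1. So the sizes are exactly the integers from $qh+2$ to $n$.

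**Rows with $s\ge q+2$.** There are no $s$-active sets, because $\tau(W)<q+2$.

Substituting $j=s+1$ and $i=|W|-j$ gives the stated ranges. The last nonzero column is $qd-1$ if $e=0$ and $qd+2e-2$ otherwise. In both cases $\operatorname{reg}+\operatorname{pd}=n$. ∎

## 6. Proof of Theorem C

The reduction to evenly spaced arcs in the next lemma is a known idea; see [AAFPP]. We include the short proof.

**Lemma 6.1.** Let $G$ belong to one of the two classes in Theorem C and have at least three vertices. Suppose that $N(u)\not\subseteq N(v)$ whenever $u\ne v$. Then $G\cong\Gamma(q,d,e)$ for some $q,d\ge1$ and $0\le e\le d$.

*Proof.* The hypothesis excludes isolated vertices.

*Complements of circular-arc graphs.* Represent the complement of $G$ by closed arcs with distinct endpoints on an oriented circle. The hypothesis says that there are no two arcs $J\ne K$ such that every arc meeting $J$ also meets $K$. In particular, no arc contains another.

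Suppose that the initial point $\alpha$ of $J$ is immediately followed, among all endpoints, by the initial point $\beta$ of $K$. Since $K\not\subseteq J$, we have $J\subseteq[\alpha,\beta]\cup K$. Every arc meeting $[\alpha,\beta]$ contains $\beta$. So every arc meeting $J$ meets $K$, a contradiction.

Initial and terminal points therefore alternate. With $n=|V(G)|$, we may take the arcs to be $J_i=[i,\,i+r_i+\tfrac12]$ in $\mathbb R/n\mathbb Z$, with integers $r_i\ge0$. Since $J_{i+1}\not\subseteq J_i$, we have $r_{i+1}\ge r_i$ for all $i\in\mathbb Z_n$. So all $r_i$ equal one integer $r$, and $G$ is the complement of $C_n^r$. As $G$ has an edge, $n\ge2r+2$. Apply Lemma 1.1(1).

*Circular-convex bipartite graphs.* Let $\mathbb Z_N$ be the cyclically ordered side. If some vertex had neighbourhood $\mathbb Z_N$, the hypothesis would force it to be alone on its side, and then would force $N=1$. This is impossible with at least three vertices. So the neighbourhoods of the vertices on the other side are nonempty proper arcs, none containing another.

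For each $i\in\mathbb Z_N$, some arc ends at $i$, because $N(i)\not\subseteq N(i+1)$. Only one does, because arcs with the same end are nested. Let $\ell_i$ be its size. If $\ell_{i+1}>\ell_i$, the arc ending at $i+1$ would contain the arc ending at $i$. So all $\ell_i$ equal one integer $d$ with $1\le d<N$, and $G\cong H(N,d)$. Apply Lemma 1.1(2). ∎

*Proof of Theorem C.* By (4), $\mathrm{Ind}(\mathrm{GA}(t,k)')\simeq S^t$. So an induced copy gives $\operatorname{reg}I(G)\ge t+2$, by (2).

Conversely, suppose that $\operatorname{reg}I(G)\ge t+2$. Choose a minimal induced subgraph $G'$ whose independence complex has nonzero reduced homology in some degree at least $t$. It has at least three vertices. Both classes are closed under taking induced subgraphs, so (T1) and Lemma 6.1 give $G'\cong\Gamma(q,d,e)$.

By (4), either $q\ge t+1$, or $q=t$ and $e\ge1$. If $q\ge t+1$, Case (a) of Section 5 gives an induced $(t+1)K_2\cong\mathrm{GA}(t,3)'$. Otherwise Case (b) gives an induced $\mathrm{GA}(t,h+1)'$ with $h\ge2$. ∎

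## 7. Explicit consequences

The first corollary extends the formula for the linear strand in [AGG] to the first third of the table.

**Corollary 7.1.** Suppose that $3s\le q$, and let $\nu_s$ be the number of induced matchings of size $s$ in $\Gamma(q,d,e)$. Then
$$\beta_{i,i+s+1}=\nu_s\binom{s(d-1)}{i-s+1}.$$

*Proof.* Consider a term of Theorem A with $h\ge3$. If $s\equiv q\pmod2$, then
$$M=sh\le3s(h-2)\le q(h-2).$$
If $s\not\equiv q\pmod2$, then $3s+1\le q$, and by parity
$$M\le(s+1)h-2\le(3s+1)(h-2)\le q(h-2).$$
Since $n>q(d-1)$, both cases give $F<0$, which is impossible.

Parity also excludes $h=1$, and forces $M=2s$ when $h=2$. Hence $B_s$ is a constant multiple of $z^{2s}(1+z)^{s(d-1)}$. The constant is $\beta_{s-1,2s}$, which equals $\nu_s$ by [Ka, Lemma 2.2]. ∎

**Corollary 7.2.** For $\mathrm{GA}(t,k)'$ with $t\ge1$ and $k\ge3$, row $t+1$ is given by
$$B_t(z)=\sum_{h=2}^{\lfloor n/(t+1)\rfloor}(-1)^h\frac n{n-th}\binom{n-th}h\,z^{th}(1+z)^{n-(t+1)h}.$$

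*Proof.* For $M=th$, equation (1) gives $U=h$. The coefficient $c(th,h)$ counts families of disjoint directed cycles on $\mathbb Z_n$ with $th$ steps $+1$ and $h$ steps $-t$, with a factor $-1$ for each cycle.

Such a family consists of cycles of $f_W$, where $W$ is the set of tails of the steps $+1$. By Proposition 3.1, each cycle has $(p,w)=(t,1)$, and then $u=1$ by (3). So the family is a choice of $h$ disjoint blocks of $t+1$ consecutive residues. There are $\frac n{n-th}\binom{n-th}h$ such choices. ∎

The next corollary follows directly from Lemma 1.1(4) and Theorem B.

**Corollary 7.3.** For $t\ge3$ and $k\ge2$,
$$\operatorname{reg}I(\mathrm{GA}(t,k))=t+1-\Bigl\lfloor\frac{t-1}{k+1}\Bigr\rfloor-\Bigl\lceil\frac{t-1}{k+1}\Bigr\rceil,$$
and $\operatorname{pd}I(\mathrm{GA}(t,k))=t(k-1)+2-\operatorname{reg}I(\mathrm{GA}(t,k))$.

The values $\operatorname{reg}=t$ and $\operatorname{pd}=t(k-2)+2$ are stated without proof in [AGG, §8]. For $t\ge3$ they hold exactly when $t\le k+1$. For example, $\mathrm{GA}(4,2)$ is the hexagon, whose edge ideal has regularity $3$.

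**Computing the coefficients.** The identity $\log\det=\operatorname{tr}\log$ gives
$$\Phi(a,b)=\exp\Biggl(-\sum_{\substack{M,U\ge0,\ M+U>0\\ M\gamma+U\sigma=0\text{ in }A}}\frac n{M+U}\binom{M+U}Ma^Mb^U\Biggr).$$
So Theorem A can be evaluated from binomial coefficients alone. For example, for $\mathrm{GA}(4,5)'$ we have $n=18$, and the whole Betti table is
$$\begin{aligned}B_1&=27z^2(1+z)^2,\\ B_2&=207z^4(1+z)^4,\\ B_3&=414z^6(1+z)^6+18z^{10}(1+z),\\ B_4&=81z^8(1+z)^8-60z^{12}(1+z)^3,\\ B_5&=z^{18}.\end{aligned}$$
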